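\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Reg}{Reg}

\title{A short proof of the integrability criterion for differential-algebraic Pfaffian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion of D'Alfonso, Jeronimo and Solern\'o for the integrability of a polynomial Pfaffian system with algebraic constraints. The product rule bounds the length of the prolongation chain, and one Taylor expansion gives a solution through every point of its last variety, singular or not. We also recover their complexity and differential Nullstellensatz bounds, with smaller exponents and without computing radicals.
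\end{abstract}

\section{Introduction}

Fix independent variables $\bx=(x_1,\dots,x_m)$ and unknowns $\by=(y_1,\dots,y_n)$. Polynomials $f_{ij},g_\ell\in\C[\bx,\by]$ determine a \emph{differential-algebraic Pfaffian system}
\[
\Sigma=\left\{
\begin{array}{ll}
\dfrac{\partial y_i}{\partial x_j}=f_{ij}(\bx,\by), & 1\le i\le n,\ 1\le j\le m,\\[3mm]
g_\ell(\bx,\by)=0, & 1\le \ell\le s.
\end{array}\right.
\]
A \emph{solution} is a holomorphic map $\gamma$ from a nonempty open subset of $\C^m$ to $\C^n$ that satisfies these equations, and $\Sigma$ is \emph{integrable} if it has a solution.

For $s=0$, the theorem of Frobenius says that a solution passes through every point exactly when the compatibility conditions, which express the symmetry of second derivatives, hold identically. In general these conditions are further constraints, and differentiating the constraints may reveal still more. By alternately differentiating and taking radicals, D'Alfonso, Jeronimo and Solern\'o \cite{DJS} attach to $\Sigma$ a chain of algebraic varieties $\V_0\supseteq\V_1\supseteq\cdots$ in $\C^{m+n}$, recalled in Definition~\ref{def:chain}. Write $\V_\infty$ for its intersection. We prove their main result \cite[Theorems 1 and 15]{DJS} in the following form.

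\begin{theorem}\label{thm:main}
Let $r=\dim\V_0\le m+n$.
\begin{enumerate}
\item[(a)] $\V_p=\V_\infty$ for all $p\ge r+1$.
\item[(b)] $\V_\infty$ is the union of the graphs of the solutions of $\Sigma$. In particular, $\Sigma$ is integrable if and only if $\V_\infty\ne\emptyset$.
\item[(c)] The regular locus $\Reg(\V_\infty)$ is a union of graphs of solutions. It is maximal among the complex submanifolds of $\C^{m+n}$ with this property, and its closure contains all of them.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1]{DJS} the regular locus is described as containing all the graphs. This holds only after taking its closure (Example~\ref{ex:sing}), and (b) and (c) are the precise form of that assertion.

The only earlier proof of the criterion that we know is the original one. It parametrizes a variety of the chain near a regular point by the implicit function theorem, transfers $\Sigma$ to the parameters, checks the compatibility conditions of the new system by a computation with Jacobian matrices, applies the Frobenius theorem, and lifts the solutions back. The length of the chain is then bounded by means of these solutions. We need none of these steps. Parts (a) and (b) come from two short independent arguments, Lemmas~\ref{lem:dim} and~\ref{lem:sol}. The first is purely algebraic. The second uses only the local flow of a vector field, and the fact that the total derivatives commute on the coordinate ring of $\V_\infty$.

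Both arguments adapt classical ideas. The first is the usual proof that the minimal primes of a radical differential ideal are differential (cf.\ \cite[Ch.~I]{Kap}), together with the remark that this proof needs just one prolongation. Novikov and Yakovenko \cite{NY} use the Leibniz rule and descent on dimension in a similar way for chains of ideals generated by one derivation. The second combines the familiar composition of flows with Lie series \cite{Gro}; as in Nagano's theorem \cite{Nag}, analyticity takes the place of a regularity hypothesis. For $s=0$, Gabrielov and Khovanskii \cite[Theorem 4]{GK} had already shown that the union of the graphs is algebraic (see also \cite[\S2.1]{BN}). For a single vector field, the description of the largest invariant subvariety by iterated derivatives is well known; see for instance \cite[Proposition 51]{SP}.

The quantitative results of \cite{DJS} also have short proofs. Theorems~\ref{thm:decision} and~\ref{thm:null} derive them from the criterion and the effective Nullstellensatz, without Gr\"obner bases or degree bounds for radicals. The exponents are smaller than in \cite{DJS}, but we do not claim that they are the best available. For $s=0$, the equations for $\V_\infty$ in \cite{GK} have singly exponential degree, and sharper bounds for ordinary systems are given in \cite{OPV}.

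Section~\ref{sec:criterion} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:quant} deals with the decision method and the differential Nullstellensatz.

\section{The geometric criterion for integrability}\label{sec:criterion}

\subsection{Notation and compatibility conditions}

Let $R=\C[\bx,\by]$. Varieties may be reducible, and $\dim\emptyset=-1$. Submanifolds are embedded and may have components of different dimensions.

The \emph{total derivatives} of $\Sigma$ are the derivations of $R$, or polynomial vector fields,
\[
D_j=\frac{\partial}{\partial x_j}+\sum_{i=1}^n f_{ij}\frac{\partial}{\partial y_i},\qquad 1\le j\le m.
\]
For a multi-index $\alpha$ put $D^\alpha=D_1^{\alpha_1}\cdots D_m^{\alpha_m}$, in this order. The \emph{compatibility conditions} are the polynomials
\[
F_{ijk}=D_jf_{ik}-D_kf_{ij}=[D_j,D_k]\,y_i .
\]
Let $H$ be the set of all $g_\ell$ and all $F_{ijk}$.

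\subsection{The prolongation chain}

\begin{definition}\label{def:chain}
Set $\I_0=\sqrt{(g_1,\dots,g_s)}$ and
\[
\I_{p+1}=\sqrt{(H,\ \I_p,\ D_1\I_p,\dots,D_m\I_p)},\qquad \I_\infty=\bigcup_{p\ge0}\I_p .
\]
For $0\le p\le\infty$, let $\V_p$ be the zero set of $\I_p$.
\end{definition}

By the product rule it is enough to differentiate generators of $\I_p$. So this is the chain of \cite[Definition 7]{DJS}, where the variables $\bx$ are treated as additional unknowns.

Call an ideal of $R$ \emph{admissible} if it is radical, contains $H$, and is mapped into itself by every $D_j$. The ideal $\I_\infty$ is admissible by construction, and an admissible ideal contains every $\I_p$ by induction. Thus, writing $I(X)$ for the ideal of polynomials that vanish on a set $X$,
\begin{equation}\label{eq:min}
I(X)\text{ admissible}\quad\Longrightarrow\quad X\subseteq\V_\infty .
\end{equation}

\begin{lemma}\label{lem:dim}
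An irreducible component of $\V_p$ that is not contained in $\V_\infty$ has dimension at most $r-p$.
\end{lemma}

\begin{proof}
This is clear for $p=0$. Assume it for $p$, and let $C\not\subseteq\V_\infty$ be a component of $\V_{p+1}$. It lies in a component $C'$ of $\V_p$, and $\dim C'\le r-p$ by induction. It remains to exclude $C=C'$.

Suppose that $C=C'$. Choose $b\notin I(C)$ vanishing on the other components of $\V_p$. For $a\in I(C)$ we have $ab\in I(\V_p)=\I_p$, and therefore
\[
b\,D_ja+a\,D_jb=D_j(ab)\in\I_{p+1}\subseteq I(C).
\]
Since $I(C)$ is prime, $D_ja\in I(C)$. Also $H\subseteq\I_{p+1}\subseteq I(C)$. Hence $I(C)$ is admissible, and \eqref{eq:min} gives $C\subseteq\V_\infty$, a contradiction.
\end{proof}

\subsection{Solutions and the criterion}

\begin{lemma}\label{lem:sol}
A point lies on the graph of a solution if and only if it lies in $\V_\infty$.
\end{lemma}

\begin{proof}
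Let $\Gamma$ be the graph of a solution $\gamma$. By the chain rule,
\[
\frac{\partial}{\partial x_j}\,h(\bx,\gamma(\bx))=(D_jh)(\bx,\gamma(\bx))\qquad(h\in R).
\]
So every $D_j$ maps $I(\Gamma)$ into itself, and $F_{ijk}\in I(\Gamma)$ by the symmetry of the second derivatives of $\gamma_i$. As $g_\ell\in I(\Gamma)$, this ideal is admissible, and $\Gamma\subseteq\V_\infty$.

Conversely, let $Q=(\bx_0,\by_0)\in\V_\infty$. Let $\Phi_j^\tau$ be the local holomorphic flow of the vector field $D_j$ on $\C^{m+n}$. For $\bt\in\C^m$ near $0$ put
\[
\varphi(\bt)=\Phi_m^{t_m}\circ\cdots\circ\Phi_1^{t_1}(Q).
\]
The $k$-th derivative of $h\circ\Phi_j^\tau$ at $\tau=0$ is $D_j^kh$. Applying this to $t_m,\dots,t_1$ in turn gives
\begin{equation}\label{eq:taylor}
\frac{\partial^{|\alpha|}(h\circ\varphi)}{\partial\bt^\alpha}(0)=(D^\alpha h)(Q)\qquad(h\in R).
\end{equation}
The right-hand side can be computed in $R/\I_\infty$, because $\I_\infty$ is stable under the $D_j$ and vanishes at $Q$. In this ring $g_\ell=0$, so $g_\ell\circ\varphi=0$. Moreover the $D_j$ commute on this ring, since the derivation $[D_j,D_k]$ kills the variables $\bx$ and sends $y_i$ to $F_{ijk}\in\I_\infty$. With $e_j$ the $j$-th unit vector, it follows that
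\[
(D^{\alpha+e_j}y_i)(Q)=(D^\alpha D_jy_i)(Q)=(D^\alpha f_{ij})(Q)\qquad\text{for all }\alpha .
\]
By \eqref{eq:taylor}, the functions $\partial(y_i\circ\varphi)/\partial t_j$ and $f_{ij}\circ\varphi$ have the same Taylor series, so they agree near $0$. Finally, $\Phi_j^\tau$ translates $\bx$ by $\tau e_j$. Hence $\varphi(\bt)=(\bx_0+\bt,\gamma(\bx_0+\bt))$ for a holomorphic map $\gamma$, and we have shown that $\gamma$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p\ge r+1$, Lemma~\ref{lem:dim} puts every component of $\V_p$ inside $\V_\infty$, which proves (a). Part (b) is Lemma~\ref{lem:sol}.

For (c), recall that $\Reg(\V_\infty)$ is open and dense in $\V_\infty$ for the Euclidean topology. By openness, the graph of a solution through a regular point lies in $\Reg(\V_\infty)$ once its domain is shrunk. By density, any union of graphs $M$ lies in the closure of $\Reg(\V_\infty)$. If $M$ is also a submanifold containing $\Reg(\V_\infty)$, then $M$ is locally closed and dense in $\V_\infty$, hence open in it. All its points are then regular, so $M=\Reg(\V_\infty)$.
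\end{proof}

\begin{example}\label{ex:sing}
For $m=1$ and the system $y_1'=y_2'=0$, $y_1y_2=0$, the variety $\V_\infty$ is a union of two planes in $\C^3$. The graph of the zero solution is its singular locus.
\end{example}

\subsection{Autonomous systems}\label{sec:aut}

Suppose that the $f_{ij}$ and $g_\ell$ do not involve $\bx$. Then Definition~\ref{def:chain} and the proof of Lemma~\ref{lem:dim} apply unchanged in $\C[\by]$. They give varieties $\V_p'\subseteq\C^n$ that are constant from the index $\dim\V_0'+1\le n+1$ on. Extension of ideals from $\C[\by]$ to $\C[\bx,\by]$ commutes with radicals and, by the product rule, with adjoining derivatives. Hence $\V_p=\C^m\times\V_p'$. So $\V'_\infty$ is the union of the images of the solutions, and $\Sigma$ is integrable if and only if $\V'_{n+1}\neq\emptyset$. This is the formulation in \cite[Theorem 15]{DJS}.

\section{Quantitative consequences}\label{sec:quant}

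In this section $R=\C[\bx,\by]$ and $N=m+n$, unless $\Sigma$ is autonomous. In that case we take $R=\C[\by]$, $N=n$ and the chain of Section~\ref{sec:aut}. Let $r$ be the dimension of $\{g_1=\dots=g_s=0\}\subseteq\C^N$. In both cases $\I_{r+1}=\I_\infty$, and $\Sigma$ is integrable if and only if $1\notin\I_\infty$. Let $d\ge1$ bound the degrees of the $f_{ij}$ and $g_\ell$, and put
\[
K=(3d)^{(N+1)^{r+1}}.
\]

\subsection{Removing the radicals}

The only external tool is the effective Nullstellensatz (\cite{Kol}, \cite[Theorems 1.1 and 1.3]{Jel}).

\begin{proposition}\label{prop:null}
Let $J\subseteq R$ be generated by polynomials $h_1,\dots,h_q$ of degree at most $\delta$, where $\delta\ge3$. Then $a^{\delta^N}\in J$ for every $a\in\sqrt J$. If $1\in J$, then $1=\sum u_ih_i$ with $\deg(u_ih_i)\le2\delta^N$.
\end{proposition}

Let $W_0$ be the $\C$-linear span of $H$, let $W_{k+1}=W_k+\sum_jD_jW_k$, and let $J_k$ be the ideal generated by $W_k$. The elements of $W_k$ have degree at most $(k+3)d$. Also $D_jJ_k\subseteq J_{k+1}\subseteq\I_\infty$.

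The next proof differentiates a power, as is done in \cite{DJS14} and \cite[Lemma 20]{DJS}. We apply Proposition~\ref{prop:null} to the ideals $J_k$, whose generators are explicit, so generators of $\I_p$ are never needed.

\begin{lemma}\label{lem:bound}
For $k\ge K-1$ we have $\I_\infty=\sqrt{J_k}$. Thus $\Sigma$ is integrable if and only if $1\notin J_k$.
\end{lemma}

\begin{proof}
Define $k_0=0$, $\delta_p=(k_p+3)d$ and $k_{p+1}=k_p+\delta_p^N$. We claim that $\I_p\subseteq\sqrt{J_{k_p}}$. This is clear for $p=0$. Assume it for $p$, and let $a\in\I_p$ and $e=\delta_p^N$. Then $a^e\in J_{k_p}$, so $D_j^e(a^e)\in J_{k_{p+1}}$. By the Leibniz formula,
\[
D_j^e(a^e)\equiv e!\,(D_ja)^e\pmod{a}.
\]
Since $\sqrt{J_{k_{p+1}}}$ contains $a$, it contains $D_ja$. It also contains $H$, and the claim follows.

Now $\delta_0=3d$ and $\delta_{p+1}=\delta_p+d\,\delta_p^N\le\delta_p^{N+1}$. Hence $k_{r+1}<\delta_{r+1}\le K$, and $\I_\infty=\I_{r+1}\subseteq\sqrt{J_k}\subseteq\I_\infty$ for $k\ge K-1$.
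\end{proof}

\subsection{A decision method by linear algebra}

\begin{theorem}\label{thm:decision}
The integrability of $\Sigma$ can be decided deterministically with
\[
(s+nm^2)\,(3d)^{O((N+1)^{N+3})}
\]
arithmetic operations and zero tests in the field of its coefficients.
\end{theorem}

\begin{proof}
Put $L=(3d)^{(N+1)^{N+1}}\ge K$ and $\delta=(L+3)d\le L^2$. Compute bases of $W_0,\dots,W_L$ in turn, by differentiation and Gaussian elimination. These spaces consist of polynomials of degree at most $\delta$, so their dimensions are at most $(\delta+1)^N$, and the cost is $(s+nm^2)L^{O(N)}$. Apply Proposition~\ref{prop:null} to the basis of $W_L$. It turns the condition $1\in J_L$ into a linear system with $L^{O(N^2)}$ equations and unknowns. By Lemma~\ref{lem:bound}, this system is solvable exactly when $\Sigma$ is not integrable.
\end{proof}

Since $(N+1)^{N+3}=2^{O(N\log(N+1))}$, this implies the bound $(nm\sigma d)^{2^{O(N^3)}}$ of \cite[Theorem 19]{DJS}, where $\sigma=\max\{1,s\}$ and the base is understood to be at least $2$.

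\subsection{The order in the differential Nullstellensatz}

Adjoin to $R$ all formal partial derivatives of $y_1,\dots,y_n$. Denote by $\partial_j$ the derivation with respect to $x_j$ of this ring of differential polynomials. Put $P_{ij}=\partial_jy_i-f_{ij}$, and let $E_k$ be the ideal generated by the derivatives of order at most $k$ of the $P_{ij}$ and $g_\ell$. The differential ideal of $\Sigma$ is $E_\infty=\bigcup_kE_k$.

\begin{theorem}\label{thm:null}
$1\in E_\infty$ if and only if $1\in E_K$.
\end{theorem}

\begin{proof}
For $h\in R$ we have $\partial_jh-D_jh=\sum_i(\partial h/\partial y_i)P_{ij}\in E_0$. So $D_j$ maps $R\cap E_k$ into $R\cap E_{k+1}$. For the same reason,
\[
F_{ijk}\equiv\partial_jf_{ik}-\partial_kf_{ij}=\partial_kP_{ij}-\partial_jP_{ik}\pmod{E_0},
\]
so $H\subseteq E_1$. By induction, $J_k\subseteq E_{k+1}$ for all $k$. If $1\in E_\infty$, then $\Sigma$ has no solution, and Lemma~\ref{lem:bound} gives $1\in J_{K-1}\subseteq E_K$. The converse is trivial.
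\end{proof}

For an autonomous system and $\nu=\max\{1,r\}$ we have $K\le(3d)^{2^{2\nu\log_2(n+1)}}$. This implies the bound $((s+nm^2)d)^{2^{O(\nu^2n)}}$ of \cite[Theorem 23]{DJS}.

\end{document}
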